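\documentclass[12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{schanuel}{Schanuel's inequality}

\begin{document}
\title[Zeros of Dirichlet polynomials and a problem of Erd\H{o}s and Ingham]{Zeros of Dirichlet polynomials on vertical lines and a problem of Erd\H{o}s and Ingham}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1964, Erd\H{o}s and Ingham asked whether $1+\sum_{a\in A}a^{-s}$ can vanish on the line $\Re s=1$ when $A$ is a set of integers greater than $1$. Yip showed that it can if $A$ is infinite; the finite case remained open, even for $A=\{2,3,5\}$. Using Schanuel's conjecture, a proof of which has just been announced, we show that there is no such zero for any finite set $A$. The Tauberian theorem of Erd\H{o}s and Ingham therefore holds for every finite set of integers. We also show that a Dirichlet polynomial with algebraic coefficients has either no non-real zero or a relatively dense set of zeros on each vertical line with algebraic abscissa, and that the zeros of the partial sums $\sum_{n\le N}n^{-s}$, $N\ge3$, are simple and algebraically independent.
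\end{abstract}

\maketitle

\section{Introduction}

This paper is about the zeros of the Dirichlet polynomials
\[
F_A(s)=1+\sum_{a\in A}a^{-s},
\]
where $A$ is a finite set of integers greater than $1$.

We shall deduce from Schanuel's conjecture that none of these zeros has real part $1$, and that the real part of each of them is in fact zero or transcendental. The precise statements, and the present status of Schanuel's conjecture, are given in Section~\ref{sec_results}.

The question goes back to Erd\H{o}s and Ingham~\cite{EI1964}. They considered finite or infinite sets $A$ with $\sum_{a\in A}1/a<\infty$ and asked when the relation
\[
f(x)+\sum_{a\in A}f(x/a)\sim\Bigl(1+\sum_{a\in A}\frac1a\Bigr)x\qquad(x\to\infty)
\]
forces $f(x)\sim x$, for non-decreasing functions $f$ vanishing on $(0,1)$. They proved that it does if and only if $F_A(1+it)\ne0$ for all real $t$, and they left open whether this condition always holds, in particular for $A=\{2,3,5\}$. This is Problem~967 in Bloom's list~\cite{Bloom}. Yip~\cite{Y2025} constructed, for every $t\neq 0$, an infinite set $A$ with $F_A(1+it)=0$. He conjectured that no finite set has this property and recorded that the case $\{2,3,5\}$ was still open.

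That case already shows the difficulty. Since $\frac12+\frac13+\frac15>1$, there is a quadrilateral with sides $1,\frac12,\frac13,\frac15$, and Kronecker's theorem gives
\[
\inf_{t\in\R}\bigl|1+2^{-1-it}+3^{-1-it}+5^{-1-it}\bigr|=0 .
\]
By Hurwitz's theorem, there are even zeros arbitrarily close to the line $\Re s=1$.

The sets $A=\{2,\ldots,N\}$ give the partial sums $\zeta_N(s)=\sum_{n\le N}n^{-s}$ of the Riemann zeta function. Tur\'an~\cite{T1948} related their zeros near $\Re s=1$ to the Riemann hypothesis. Montgomery~\cite{M1983} proved that $\zeta_N$ has zeros to the right of this line for all large $N$, and Platt and Trudgian~\cite{PT2016} completed the list of the $N$ for which this happens. The distribution of the zeros of $\zeta_N$ was studied by Gonek and Ledoan~\cite{GL2010}.

A zero of $F_A$ on $\Re s=1$ is a common zero of $F_A(s)$ and $F_A(2-s)$. This connects the problem with Shapiro's conjecture, according to which two coprime exponential sums have only finitely many common zeros. D'Aquino, Macintyre and Terzo~\cite{DMT2014} derived Shapiro's conjecture from Schanuel's, and Yao~\cite{Yao2026} proved unconditionally that the number of common zeros of modulus at most $T$ is bounded by a power of $\log T$. Neither result excludes an individual zero. When the frequencies are algebraic, individual zeros have been treated by means of Schanuel's conjecture: see Fischler and Rivoal~\cite{FR2025} for common zeros, Binyamini, Kiro, Kozma and Pila~\cite{BKKP2026} for the algebraic independence of the zeros of Bessel functions of half-integral order, and~\cite{QW2026} for an application to quantum walks.

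We count transcendence degrees in the same way as these authors, but for the transcendental frequencies $\log n$. This shows that a single zero on the line forces a common factor of $F_A(s)$ and $F_A(2-s)$. We then rule out such a factor by an integrality argument.

\section{Results}\label{sec_results}

All our theorems depend on the following statement, conjectured by Schanuel (see Lang~\cite[pp.~30--31]{L1966}).

\begin{schanuel}
If $z_1,\ldots,z_n\in\CC$ are linearly independent over $\Q$, then
\begin{equation}\tag{S}\label{S}
\trdeg_{\Q}\Q(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n})\ge n .
\end{equation}
\end{schanuel}

A proof of \eqref{S}, accompanied by a formalization in Lean, was announced by OpenAI~\cite{O2026} on December~12, 2026; see \cite[Remark~1]{La2026} for a report on independent checks of the formal proof. It has not yet been refereed, and we have not verified it ourselves. We use only the statement \eqref{S}, and a reader who does not wish to rely on \cite{O2026} should regard our theorems as conditional on it.

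We begin with the answer to the question of Erd\H{o}s and Ingham for finite sets, which confirms Yip's conjecture.

\begin{theorem}\label{thm_main}
For every finite set $A$ of integers greater than $1$ and every real $t$, we have
\[
1+\sum_{a\in A}\frac1{a^{1+it}}\ne0 .
\]
More generally, let $F(s)=\sum_{n\le N}c_nn^{-s}$ have integer coefficients, with $|c_1|=|c_N|=1$. Then the real part of every non-real zero of $F$ is either $0$ or transcendental.
\end{theorem}

The real part $0$ does occur, for instance for $1+2^{-s}$. Repeated elements cannot be allowed in $A$, since $1+2^{-s}+2^{-s}$ vanishes at $1+\pi i/\log2$. Nor can integers be replaced by algebraic integers: if $\theta>1$ satisfies $\theta^3=\theta^2+1$, then $1+\theta^{-s}+\theta^{-3s}$ vanishes at $1+\pi i/\log\theta$.

Theorem~\ref{thm_main} leads to the following Tauberian theorem. The case $\sigma=1$ is the one that Erd\H{o}s and Ingham asked for.

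\begin{theorem}\label{thm_tauber}
Let $A$ be a finite set of integers greater than $1$ and let $\sigma$ be a positive algebraic number. If $f\colon(0,\infty)\to\R$ is non-decreasing, vanishes on $(0,1)$ and satisfies
\begin{equation}\label{eq_tauber}
f(x)+\sum_{a\in A}f(x/a)\sim F_A(\sigma)\,x^\sigma\qquad(x\to\infty),
\end{equation}
then $f(x)\sim x^\sigma$.
\end{theorem}

For $A=\{2,3,5\}$ the conclusion fails for some transcendental $\sigma$ arbitrarily close to $1$; see the end of Section~\ref{sec_tauber}.

For general coefficients there may be zeros on a line with algebraic abscissa, but a non-real one is never sporadic.

\begin{theorem}\label{thm_dichotomy}
Let $F(s)=\sum_{n\le N}c_nn^{-s}$ have algebraic coefficients and let $\sigma$ be a real algebraic number. If $F$ has a non-real zero on the line $\Re s=\sigma$, then there is a $T>0$ such that every segment of length $T$ on this line contains a zero of $F$.
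\end{theorem}

For the partial sums of the zeta function we can exclude every algebraic relation between zeros.

\begin{theorem}\label{thm_zeta}
The zeros of the functions $\zeta_N$, $N\ge3$, are simple, and no two of these functions have a common zero. The set of all these zeros is algebraically independent over $\Q(\log2,\log3,\log5,\ldots)$.
\end{theorem}

This set contains no real number and is stable under complex conjugation. Hence the real and imaginary parts of its elements in the upper half-plane are algebraically independent. In particular, the positive ordinates are linearly independent over $\Q$, and two distinct zeros have the same real part only if they are conjugate.

Section~\ref{sec_tools} contains the algebraic and transcendental tools. Theorems~\ref{thm_main}--\ref{thm_zeta} are proved in Sections~\ref{sec_main}--\ref{sec_zeta}.

\section{Notation, Laurent polynomials, transcendence}\label{sec_tools}

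\subsection{Notation}
We denote by $\Qb$ the algebraic closure of $\Q$ in $\CC$. Transcendence degrees are taken over $\Q$ unless another field is indicated.

We fix distinct primes $p_1,\ldots,p_r$, which include all prime factors of the integers under consideration. We let $\Gamma\subset\Q_{>0}$ be the group that they generate and put $\ell_i=\log p_i$. The numbers $\ell_i$ are linearly independent over $\Q$, hence algebraically independent by \eqref{S}.

For a subfield $K$ of $\CC$, the group ring $K[\Gamma]$ consists of the finite sums
\[
H=\sum_{\nu\in\Gamma}h_\nu X_\nu\qquad(h_\nu\in K),
\]
where $X_\mu X_\nu=X_{\mu\nu}$. It is the ring of Laurent polynomials in $X_{p_1},\ldots,X_{p_r}$. Thus it is a unique factorization domain of dimension $r$, and its units are the monomials $cX_\nu$ with $c\ne0$. An irreducible element of $\Qb[\Gamma]$ remains irreducible in $K[\Gamma]$ whenever $K\supset\Qb$.

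Following Bohr, we pass from Laurent polynomials to Dirichlet polynomials by evaluation at the point $x(s)=(p_1^{-s},\ldots,p_r^{-s})$, and we write
\[
H[s]=\sum_\nu h_\nu\nu^{-s}.
\]

For $H\ne0$, let $\nu_-$ and $\nu_+$ be the least and the greatest element of $\supp H=\{\nu:h_\nu\ne0\}$. We call $h_{\nu_-}$ and $h_{\nu_+}$ the \emph{extreme coefficients} of $H$ and put
\[
w(H)=\frac{\nu_+}{\nu_-},\qquad\kappa(H)=\frac{h_{\nu_+}}{h_{\nu_-}}.
\]
The lowest term of a product is the product of the lowest terms, and likewise for the highest terms. Hence $w$ and $\kappa$ are multiplicative. Both equal $1$ on units, and $w(H)$ is a rational number greater than $1$ if $H$ is not a unit.

\subsection{Derivations}
For a homomorphism $b\colon\Gamma\to(\CC,+)$ we put $D_bH=\sum_\nu b(\nu)h_\nu X_\nu$.

\begin{proposition}\label{prp_derivation}
If $G\ne0$ divides $D_bG$ in $\CC[\Gamma]$, then $b$ is constant on $\supp G$.
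\end{proposition}

\begin{proof}
This is clear if $D_bG=0$. Otherwise write $D_bG=UG$. Since $\supp D_bG\subset\supp G$, we have $w(U)\le1$, so that $U=cX_\mu$. The inclusion $\mu\cdot\supp G\subset\supp G$ gives $\mu=1$. Thus $b(\nu)=c$ for all $\nu\in\supp G$.
\end{proof}

\subsection{Reflection in a vertical line}
Given a real number $\sigma$, we define
\[
H^*=\sum_\nu\overline{h_\nu}\,\nu^{-2\sigma}X_{1/\nu}.
\]
The map $H\mapsto H^*$ is a ring automorphism of $\CC[\Gamma]$ with $H^{**}=H$. It satisfies
\begin{equation}\label{eq_reflect}
H^*[s]=\overline{H[s]}\qquad\text{for }\Re s=\sigma .
\end{equation}
For $H\neq0$, the highest coefficient of $H^*$ is $\overline{h_{\nu_-}}\,\nu_-^{-2\sigma}$ and the lowest one is $\overline{h_{\nu_+}}\,\nu_+^{-2\sigma}$. Therefore
\begin{equation}\label{eq_kappa}
\overline{\kappa(H)}\,\kappa(H^*)=w(H)^{2\sigma}.
\end{equation}

The next proposition does not depend on \eqref{S}.

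\begin{proposition}\label{prp_coprime}
Let $\sigma\ne0$ be a real algebraic number. Suppose that $P\in\Q[\Gamma]$ has integer coefficients and that its extreme coefficients are $\pm1$. Then $P$ and $P^*$ are coprime in $\CC[\Gamma]$.
\end{proposition}

\begin{proof}
We first show that $\kappa(G)$ is an algebraic unit for every divisor $G$ of $P$ in $\CC[\Gamma]$. The factorization of $P$ into irreducibles is defined over $\Qb$. After multiplying $G$ by a unit, we may therefore write $P=GH$ with $G,H\in K[\Gamma]$ for some number field $K$. Let $g_\pm$ and $h_\pm$ be the extreme coefficients of $G$ and $H$, so that $g_+h_+$ and $g_-h_-$ belong to $\{1,-1\}$.

Let $|\cdot|_v$ be a non-archimedean absolute value of $K$, and let $\|\cdot\|_v$ denote the largest absolute value of a coefficient. By Gauss's lemma,
\[
1=|g_\pm|_v|h_\pm|_v\le\|G\|_v\|H\|_v=\|P\|_v=1 .
\]
Since $|g_\pm|_v\le\|G\|_v$ and $|h_\pm|_v\le\|H\|_v$, we obtain $|g_+|_v=\|G\|_v=|g_-|_v$. Thus $|\kappa(G)|_v=1$ for every $v$, which means that $\kappa(G)$ is a unit.

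Now assume that a non-unit $G$ divides both $P$ and $P^*$. Then $G$ and $G^*$ both divide $P$, and \eqref{eq_kappa} shows that $w(G)^{2\sigma}$ is an algebraic unit. Recall that $w(G)$ is a rational number greater than $1$. If $\sigma$ is irrational, then $w(G)^{2\sigma}$ is transcendental by the Gelfond--Schneider theorem. If $\sigma$ is rational, then some power $w(G)^j$ with $j\in\Z\setminus\{0\}$ is a unit of $\Z$. Both cases are impossible.
\end{proof}

\subsection{Relations satisfied at a non-real zero}
The following proposition says that the numbers $p_i^{-\rho}$ satisfy no algebraic relation beyond the one which makes $\rho$ a zero.

\begin{proposition}\label{prp_generic}
Let $\sigma$ be a real algebraic number and let $E$ be the algebraic closure in $\CC$ of
\[
\Q(\ell_1,\ldots,\ell_r,p_1^\sigma,\ldots,p_r^\sigma).
\]
Let $G\in\Qb[\Gamma]$ be irreducible and let $\rho\in\CC\setminus\R$ satisfy $G[\rho]=0$. Then
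\begin{enumerate}
\item[(i)] $\rho$ is transcendental over $E$, and $\trdeg\Q(x(\rho))=r-1$;
\item[(ii)] every $H\in E[\Gamma]$ with $H[\rho]=0$ is divisible by $G$;
\item[(iii)] $\rho$ is a simple zero of the function $s\mapsto G[s]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V\subset\R$ be the $\Q$-span of the numbers $\ell_i$ and $\sigma\ell_i$. Choose $u_1,\ldots,u_d$ among the $\sigma\ell_i$ so that $\ell_1,\ldots,\ell_r,u_1,\ldots,u_d$ is a basis of $V$. Each $p_i^\sigma$ is a product of rational powers of $p_1,\ldots,p_r,e^{u_1},\ldots,e^{u_d}$, whence
\[
\trdeg E\le r+d .
\]
Since $\sigma$ is algebraic, $E$ contains the elements of this basis as well as their exponentials.

The $2r+d$ numbers
\[
\ell_1,\ldots,\ell_r,\quad u_1,\ldots,u_d,\quad\rho\ell_1,\ldots,\rho\ell_r
\]
are linearly independent over $\Q$. Indeed, taking imaginary parts in a linear relation shows that the coefficients of the $\rho\ell_i$ vanish, and then so do the others. By \eqref{S} we have $\trdeg E(\rho,x(\rho))\ge2r+d$, and so
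\[
\trdeg_EE(\rho,x(\rho))\ge r .
\]
On the other hand, the equation $G[\rho]=0$ gives
\[
\trdeg_EE(x(\rho))\le\trdeg\Q(x(\rho))\le r-1 .
\]
It follows that both of the last inequalities are equalities and that $\rho$ is transcendental over $E(x(\rho))$. This proves (i).

The kernel of the map $H\mapsto H[\rho]$ is a prime ideal of $E[\Gamma]$. The quotient ring has transcendence degree $r-1$ over $E$, so this ideal has height $1$. It contains the non-zero prime ideal generated by $G$, and is therefore equal to it. This proves (ii).

The derivative of $G[s]$ is $-(D_{\log}G)[s]$, and $D_{\log}G\in E[\Gamma]$. If the derivative vanished at $\rho$, then $G$ would divide $D_{\log}G$ by (ii). By Proposition~\ref{prp_derivation}, the logarithm would be constant on $\supp G$, and $G$ would be a unit. This proves (iii).
\end{proof}

When no value of $\sigma$ is specified, we apply Proposition~\ref{prp_generic} with $\sigma=0$.

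\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

We start with the second assertion. Let $P=\sum_{n\le N}c_nX_n$, so that $F(s)=P[s]$. Assume that $F$ has a non-real zero $\rho$ whose real part $\sigma$ is algebraic and different from $0$. We use this $\sigma$ to define $P^*$ and $E$.

Some irreducible factor $G\in\Qb[\Gamma]$ of $P$ satisfies $G[\rho]=0$. The coefficients $c_nn^{-2\sigma}$ of $P^*$ lie in $E$, and $P^*[\rho]=0$ by \eqref{eq_reflect}. Proposition~\ref{prp_generic}\,(ii) shows that $G$ divides $P^*$. This contradicts Proposition~\ref{prp_coprime}.

Taking $F=F_A$, we obtain $F_A(1+it)\ne0$ for $t\ne0$. Since $F_A(1)>0$, the first assertion follows.\qed

\medskip

Without \eqref{S}, Proposition~\ref{prp_coprime} and Yao's bound \cite[Lemma~2.2 and Corollary~1.4]{Yao2026} still show that $F_A(1+it)$ has $O((\log T)^B)$ zeros with $|t|\le T$, where $B$ and the implied constant depend on $A$.

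\section{Proof of Theorem~\ref{thm_tauber}}\label{sec_tauber}

For $\sigma=1$, it suffices to combine Theorem~\ref{thm_main} with \cite[Theorem~4]{EI1964}. We give the standard deduction for general $\sigma$. It rests on Pitt's form of Wiener's Tauberian theorem \cite[Theorem~221]{H1949}: if the Fourier transform of $k\in L^1(\R)$ has no real zero, if $\varphi$ is real, bounded and slowly decreasing, and if $(k*\varphi)(u)\to\int k$ as $u\to\infty$, then $\varphi(u)\to1$.

Put $\varphi(u)=e^{-\sigma u}f(e^u)$. The function $f$ is non-negative, locally bounded and zero on $(0,1)$, so \eqref{eq_tauber} implies that $\varphi$ is bounded. For $v\ge0$, the monotonicity of $f$ gives
\[
\varphi(u+v)\ge e^{-\sigma v}\varphi(u)\ge\varphi(u)-\sigma v\|\varphi\|_\infty ,
\]
so $\varphi$ is slowly decreasing. Let
\[
\mu=\delta_0+\sum_{a\in A}a^{-\sigma}\delta_{\log a},
\]
where $\delta_y$ is the unit mass at $y$. Relation \eqref{eq_tauber} says that $(\mu*\varphi)(u)\to F_A(\sigma)$.

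Let $g$ be the standard Gaussian density and let $k=g*\mu$. By dominated convergence, $(k*\varphi)(u)\to F_A(\sigma)=\int k$. Moreover,
\[
\int_{\R}k(u)e^{-itu}\,du=e^{-t^2/2}F_A(\sigma+it).
\]
This is positive for $t=0$, and it is non-zero for $t\ne0$ by Theorem~\ref{thm_main}. Hence $\varphi(u)\to1$.\qed

\medskip

Some hypothesis on $\sigma$ is necessary. Let $\rho$ be a zero of $F_A$ with $\sigma=\Re\rho>0$; it is not real. The function which vanishes on $(0,1)$ and equals $x^\sigma+\sigma|\rho|^{-1}\Re x^\rho$ for $x\ge1$ is non-decreasing and satisfies \eqref{eq_tauber}, but it is not asymptotic to $x^\sigma$. As we saw in the introduction, for $A=\{2,3,5\}$ there are such values of $\sigma$ arbitrarily close to $1$.

\section{Proof of Theorem~\ref{thm_dichotomy}}

We may assume that $F$ is not identically zero. Let $\rho=\sigma+it_0$ be a zero of $F$ with $t_0\ne0$, and let $G\in\Qb[\Gamma]$ be an irreducible factor of $\sum c_nX_n$ with $G[\rho]=0$. We have $G^*\in E[\Gamma]$, and $G^*[\rho]=0$ by \eqref{eq_reflect}. Hence $G$ divides $G^*$, by Proposition~\ref{prp_generic}\,(ii). Since $G^*$ is irreducible, we get $G^*=cX_{1/\mu}G$ with $c\neq0$ and $\mu\in\Gamma$. In view of \eqref{eq_reflect}, this means that
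\[
\overline{G[\sigma+it]}=c\mu^\sigma\mu^{it}\,G[\sigma+it]\qquad(t\in\R).
\]
Comparing absolute values, we find $c\mu^\sigma=e^{2i\vartheta}$ for some real $\vartheta$. Consequently the trigonometric polynomial
\[
Z(t)=e^{i\vartheta}\mu^{it/2}\,G[\sigma+it]
\]
is real-valued.

By Proposition~\ref{prp_generic}\,(iii), $t_0$ is a simple zero of $Z$, so $Z$ takes both signs. Since $Z$ is almost periodic, there is a $T$ such that $Z$ takes both signs on every interval of length $T$. Each such interval contains a point $t$ with $Z(t)=0$, and then $F(\sigma+it)=0$.\qed

\section{Proof of Theorem~\ref{thm_zeta}}\label{sec_zeta}

\subsection{Algebraic relations between zeros}
We first show, for general Dirichlet polynomials, that any algebraic dependence between zeros already occurs between two of them.

\begin{theorem}\label{thm_relations}
Let $G_1,\ldots,G_k\in\Qb[\Gamma]$ be irreducible, each with at least three terms, and let $\rho_1,\ldots,\rho_k\in\CC\setminus\R$ satisfy $G_j[\rho_j]=0$. If $\rho_1,\ldots,\rho_k$ are algebraically dependent over $\Lambda=\Q(\ell_1,\ldots,\ell_r)$, then $\rho_j=a\rho_i+b$ for some $i\ne j$ and some $a,b\in\Q$.
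\end{theorem}

The proof uses logarithmic differentials, as in the work of Ax~\cite{A1971}. Let $L=\Q\ell_1+\cdots+\Q\ell_r$; tensor products are taken over $\Q$. We put $K_j=\Qb(x(\rho_j))$ and let $K$ be the compositum of these fields. Writing $G_j=\sum_\nu g_{j,\nu}X_\nu$, we define
\[
\omega_j=\sum_\nu g_{j,\nu}\nu^{-\rho_j}\otimes\log\nu\ \in\ K_j\otimes L .
\]

\begin{lemma}\label{lem_gauss}
The vector $\omega_j$ is not of the form $c\,\omega$ with $c\in K$ and $\omega\in\Qb\otimes L$. In particular, $\omega_j\ne0$.
\end{lemma}

\begin{proof}
Assume that $\omega_j=c\,\omega$. The $\Qb$-linear forms $\beta$ on $\Qb\otimes L$ with $\beta(\omega)=0$ form a space of dimension at least $r-1$. Extend such a form $K$-linearly and put $b(\nu)=\beta(1\otimes\log\nu)$. Then $D_bG_j\in\Qb[\Gamma]$ and
\[
(D_bG_j)[\rho_j]=\beta(\omega_j)=0 .
\]
By Propositions~\ref{prp_generic}\,(ii) and~\ref{prp_derivation}, $b$ is constant on $\supp G_j$.

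It follows that the quotients of elements of $\supp G_j$ generate a subgroup of $\Gamma$ of rank at most $1$. Let $\mu$ be a generator of this subgroup. Up to a unit, $G_j$ is a polynomial in $X_\mu$ with non-zero constant term. This polynomial splits into linear factors over $\Qb$, so it has degree $1$ because $G_j$ is irreducible. Thus $G_j$ has only two terms, contrary to our hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_relations}]
Passing to a subfamily, we may assume that any $k-1$ of the $\rho_j$ are algebraically independent over $\Lambda$. We have $k\ge2$ by Proposition~\ref{prp_generic}\,(i). Let
\[
R=\Bigl\{\lambda=(\lambda_1,\ldots,\lambda_k)\in L^k:\ \sum_{j=1}^k\lambda_j\rho_j\in L\Bigr\},\qquad m=\dim_\Q R .
\]
The numbers $\ell_i$ and $\rho_j\ell_i$ span a $\Q$-vector space of dimension $r+kr-m$. We apply \eqref{S} to a basis chosen among them. Since $\trdeg\Lambda(\rho_1,\ldots,\rho_k)\le r+k-1$, we obtain
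\begin{equation}\label{eq_trdeg}
\trdeg K\ge kr-m-k+1 .
\end{equation}

The space $\Omega$ of differentials of $K$ over $\Qb$ has dimension $\trdeg K$ over $K$. Consider the $K$-linear map
\[
\Phi\colon(K\otimes L)^k\to\Omega
\]
which sends $1\otimes\log\nu$, placed in the $j$-th component, to $d(\nu^{-\rho_j})/\nu^{-\rho_j}$. It is surjective, so \eqref{eq_trdeg} gives
\[
\dim_K\ker\Phi\le m+k-1 .
\]

We exhibit two subspaces of this kernel. If $\lambda\in R$, then after multiplication by a positive integer we have $\lambda_j=\log\nu_j$ and $\sum_j\lambda_j\rho_j=\log\nu_0$ with $\nu_0,\ldots,\nu_k\in\Gamma$. The product $\prod_{j=1}^k\nu_j^{-\rho_j}=1/\nu_0$ is rational, so its logarithmic differential vanishes. Hence $\ker\Phi$ contains $K\otimes R$, which has dimension $m$. Next, the image of $\omega_j$, placed in the $j$-th component, is $d(G_j[\rho_j])=0$. Hence $\ker\Phi$ contains $K\omega_1\times\cdots\times K\omega_k$, which has dimension $k$ by Lemma~\ref{lem_gauss}. These two subspaces must intersect non-trivially, that is,
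\begin{equation}\label{eq_meet}
0\ne(c_1\omega_1,\ldots,c_k\omega_k)\in K\otimes R
\end{equation}
for some $c_1,\ldots,c_k\in K$. In particular $m\ge1$. If $R$ were spanned by a single vector $\lambda$, then any $\omega_j$ with $c_j\ne0$ would be a multiple of $1\otimes\lambda_j$, contrary to Lemma~\ref{lem_gauss}. So $m\ge2$.

We now determine the shape of $R$. For $\lambda\in R$, put $\lambda_0=\sum_j\lambda_j\rho_j\in L$. The numbers $1,\rho_2,\ldots,\rho_k$ are linearly independent over $\Lambda$. Therefore the map $\lambda\mapsto\lambda_1$ is injective on $R$. For the same reason, eliminating $\rho_1$ between the relations given by $\lambda,\lambda'\in R$ yields
\begin{equation}\label{eq_minors}
\lambda_1\lambda'_j=\lambda'_1\lambda_j\qquad(0\le j\le k).
\end{equation}
As $m\ge2$, we can choose $\lambda,\lambda'\in R$ such that $\lambda_1$ and $\lambda_1'$ are linearly independent over $\Q$. They are then coprime linear forms in the polynomial ring $\Q[\ell_1,\ldots,\ell_r]$. By \eqref{eq_minors}, $\lambda_1$ divides each $\lambda_j$, so $\lambda_j=v_j\lambda_1$ with $v_j\in\Q$ and $v_1=1$. Thus
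\begin{equation}\label{eq_linear}
\rho_1+v_2\rho_2+\cdots+v_k\rho_k=v_0 ,
\end{equation}
and $v_2,\ldots,v_k$ are non-zero by minimality. Using \eqref{eq_minors} again, we see that $\lambda'_j=v_j\lambda'_1$ for every $\lambda'\in R$. Hence \eqref{eq_meet} gives $c_j\omega_j=v_jc_1\omega_1$ for $1\le j\le k$. It follows that $c_1\neq0$ and that $\omega_1$ and $\omega_2$ are proportional over $K$.

Suppose that $k\ge3$. Then $\rho_1$ and $\rho_2$ are algebraically independent over $\Lambda$, so the $3r$ numbers $\ell_i,\rho_1\ell_i,\rho_2\ell_i$ are linearly independent over $\Q$. By \eqref{S},
\[
\trdeg K_1K_2\ge3r-(r+2)=2r-2 .
\]
Each of the fields $K_1$ and $K_2$ has transcendence degree $r-1$, by Proposition~\ref{prp_generic}\,(i). They therefore have no transcendental element in common, that is, $K_1\cap K_2=\Qb$. Express $\omega_1$ and $\omega_2$ in the basis $1\otimes\ell_1,\ldots,1\otimes\ell_r$. Since they are proportional, the ratios of their non-zero coordinates lie in $K_1\cap K_2=\Qb$. This contradicts Lemma~\ref{lem_gauss}.

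Hence $k=2$, and \eqref{eq_linear} is the required relation.
\end{proof}

\subsection{Affine relations between zeros of partial sums}
For an integer $u\ne0$ and a rational number $b$, we put
\[
P_{N,u,b}=\sum_{n\le N}n^{-b}X_{n^u},\qquad\text{so that}\qquad P_{N,u,b}[s]=\zeta_N(us+b).
\]

\begin{lemma}\label{lem_irreducible}
For $N\ge3$, the element $P_{N,u,b}$ is irreducible in $\Qb[\Gamma]$.
\end{lemma}

\begin{proof}
Using the automorphisms $X_\nu\mapsto\nu^{b/u}X_\nu$ and $X_\nu\mapsto X_{1/\nu}$, we may assume that $b=0$ and $u>0$. Let $p\ge3$ be the largest prime not exceeding $N$. By Bertrand's postulate we have $p>N/2$, so
\[
P_{N,u,0}=X_p^u+B,
\]
where $B$ is a polynomial in the other variables. If we set all of these except $X_2$ equal to $0$, then $B$ becomes $1+X_2^u+\cdots+X_2^{ju}$ with $j\ge1$, whose roots are simple. Hence $B$ has an irreducible factor of multiplicity $1$. By Eisenstein's criterion, $X_p^u+B$ is an irreducible polynomial. As it is not a monomial, it is also irreducible in $\Qb[\Gamma]$.
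\end{proof}

\begin{lemma}\label{lem_affine}
Let $M,N\ge3$ and $a,b\in\Q$. If $\zeta_M(\rho)=\zeta_N(a\rho+b)=0$, then $M=N$, $a=1$ and $b=0$.
\end{lemma}

\begin{proof}
The partial sums are positive on $\R$, so $\rho$ is not real and $a\ne0$. Write $a=u/v$ with integers $u\ne0$ and $v>0$. Then
\[
P_{M,v,0}[\rho/v]=P_{N,u,b}[\rho/v]=0 .
\]
By Lemma~\ref{lem_irreducible} and Proposition~\ref{prp_generic}\,(ii), these two Laurent polynomials differ by a unit factor. In particular they have the same number of terms, so $M=N$.

The ratio of the second smallest to the smallest element of the support is also unchanged by unit factors. It equals $2^v$ for $P_{N,v,0}$. For $P_{N,u,b}$ it equals $2^u$ if $u>0$, and $(N/(N-1))^{|u|}$ if $u<0$. The last number is not an integer, and therefore $u=v$. Finally,
\[
N^{-b}=\kappa(P_{N,v,b})=\kappa(P_{N,v,0})=1
\]
gives $b=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_zeta}}
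Let $N\ge3$. The zeros of $\zeta_N(s)=P_{N,1,0}[s]$ are not real, so they are simple by Lemma~\ref{lem_irreducible} and Proposition~\ref{prp_generic}\,(iii). Lemma~\ref{lem_affine} shows that different partial sums have no common zero.

Assume that distinct zeros $\rho_1,\ldots,\rho_k$ of $\zeta_{N_1},\ldots,\zeta_{N_k}$, where all $N_j\ge3$, are algebraically dependent over $\Q(\log2,\log3,\log5,\ldots)$. We choose $p_1,\ldots,p_r$ so as to include the primes up to $\max_jN_j$ and the finitely many primes whose logarithms occur in the relation. Theorem~\ref{thm_relations}, applied with $G_j=P_{N_j,1,0}$, gives $\rho_j=a\rho_i+b$ for some $i\ne j$ and some $a,b\in\Q$. By Lemma~\ref{lem_affine} we have $\rho_j=\rho_i$, which is a contradiction.\qed

\end{document}
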